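\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A short proof of Bonami's lemma for spaces of linear maps]{A short proof of the Bonami-type lemma for functions on spaces of linear maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

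\begin{abstract}
Ellis, Kindler and Lifshitz established a version of Bonami's lemma for global functions on $\cL(V,W)$, the space of linear maps between two finite vector spaces. We give a short, self-contained proof of their theorem, with a smaller constant. It rests on a bound for the mean of a product of three functions, which follows by induction from inclusion-exclusion and Cauchy--Schwarz. The same bound yields in a few lines the small-set expansion theorem behind the proof of the 2-2 Games conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Hypercontractive inequalities express the principle that a function built from low frequencies cannot be concentrated on a small set. They are basic tools in analysis, probability, combinatorics and complexity theory. The prototype is the following result of Bonami \cite{bonami} about the uniform measure on the discrete cube.

\begin{lem}[Bonami's Lemma]\label{lem:bonami}
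Every $f:\{0,1\}^n\to\mathbb{R}$ of degree at most $d$ satisfies $\|f\|_4^4\le 9^d\|f\|_2^4$.
\end{lem}

On many other spaces the principle fails as it stands. On $\F_p^n$ with $p$ large, for instance, the indicator of $\{x_1=0\}$ has degree one and very small support. Keevash, Lifshitz, Long and Minzer \cite{kllm} recovered it on product spaces for \emph{global} functions, meaning those whose 2-norm stays small however one fixes a few coordinates.

This paper concerns the space $\cL(V,W)$ of linear maps from $V$ to $W$. Throughout, $q$ is a prime power, $V$ and $W$ are finite-dimensional vector spaces over $\F_q$, and norms and expectations refer to the uniform measure. Much of the interest in this space comes from the proof of the 2-2 Games conjecture with imperfect completeness. The works \cite{kms-first,dkkms,bks} reduced that conjecture to the statement that global sets expand, either in the Grassmann graph or in the \emph{shortcode graph}, which joins two linear maps when their difference has rank one. Khot, Minzer and Safra \cite{kms} proved the required expansion by a long analysis of fourth moments. Ellis, Kindler and Lifshitz \cite{ekl} then found a considerably shorter route, through a version of Lemma \ref{lem:bonami} for $\cL(V,W)$.

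To state their theorem we need some definitions. A \emph{$d$-junta} is a function of $A\in\cL(V,W)$ that is determined by $d$ quantities, each of the form $Av$ or $A^*\varphi$ for a fixed $v\in V$ or $\varphi\in W^*$. The functions of \emph{degree at most $d$} are the sums of $d$-juntas, and $f^{\le d}$ is the orthogonal projection of $f$ onto the space that they form. Given $V_1\le V$ and $W_1\le W$, we regard $\cL(V/V_1,W_1)$ as the space of maps in $\cL(V,W)$ that vanish on $V_1$ and take values in $W_1$. A \emph{$d$-restriction} of $f$ is a function
\[
\cL(V/V_1,W_1)\to\C,\qquad A\mapsto f(A+T),
\]
where $T\in\cL(V,W)$ and $\dim V_1+\codim W_1\le d$. We write $\|f\|_{(d)}$ for the largest 2-norm of a $d$-restriction of $f$. Following \cite{ekl}, $f$ is called \emph{$(d,\delta)$-restriction global} if $\|f\|_{(d)}^2\le\delta$.

Our aim is to give a short proof of the following theorem.

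\begin{thm}\label{thm:main}
Let $d\ge1$ and $\delta>0$. Every $(d,\delta)$-restriction global function $f:\cL(V,W)\to\C$ satisfies
\[
\|f^{\le d}\|_4^4\le 5^{8d}q^{12d^2}\,\delta\,\|f^{\le d}\|_2^2\le q^{31d^2}\,\delta\,\|f^{\le d}\|_2^2 .
\]
\end{thm}

This is \cite[Theorem 1.5]{ekl}, where the constant obtained is $q^{115d^2}$. The original proof has three stages. The first bounds the 4-norm of a function by the 4-norms of its Laplacians; it classifies the solutions of $Y+Z=X$ and applies Lemma \ref{lem:bonami} on an auxiliary cube. The second iterates this bound to reach an inequality in terms of `generalised influences'. This requires two families of derivatives, a partial order on linear maps, and rules for composing and interchanging the derivatives, which take an appendix to verify. The third stage is a further induction, which bounds influences in terms of restrictions.

We prove instead that
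\begin{equation}\label{eq:intro}
|\E[fgh]|\le (5q^m)^{2d}\,\|f\|_2\,\|g\|_{(d)}\,\|h\|_2
\end{equation}
whenever $f$ has degree at most $d$, $h$ has degree at most $m$, where $m\ge d$, and $g$ is \emph{arbitrary}. Taking $g=f$ and $h=\bar f^2$ bounds $\|f\|_4$. The advantage of \eqref{eq:intro} is that it is easy to prove by induction. Laplacians are applied only to $f$ and $h$, which are measured in $L^2$, so Parseval's identity accounts for them. The function $g$ carries the globalness hypothesis, and it is only ever restricted. As a result we need no influences, no calculus of derivatives, no classification of triples and no appeal to Lemma \ref{lem:bonami}. The proof occupies Sections \ref{sec:fourier}--\ref{sec:trunc}, and Section \ref{sec:warm} shows the idea in the simplest case.

Inequality \eqref{eq:intro} by itself also gives the expansion theorem \cite[Theorem 1.6]{ekl}, with explicit constants.

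\begin{thm}[Small-set expansion]\label{thm:sse}
Let $r\ge1$, let $V,W\neq\{0\}$, and let $\cF\subseteq\cL(V,W)$ be a nonempty family whose indicator is $(r,q^{-18r^2})$-restriction global. If $A\in\cF$ and a rank-one map $B\in\cL(V,W)$ are chosen uniformly and independently, then $\Pr[A+B\in\cF]<q^{-r}$.
\end{thm}

The inequality in terms of generalised influences \cite[Theorem 4.1]{ekl} plays no part in our proofs of these two theorems. Since it is of independent interest, we give a short proof of it too, in the Appendix.

Several of our ingredients come from earlier work. Lowering the degree by restricting a Laplacian is an idea of Keevash, Lifshitz, Long and Minzer \cite{kllm,codes}. Splitting a product into terms of `Boolean type' and terms accounted for by Laplacians appears in \cite{ekl} and in the work of Gur, Lifshitz and Liu \cite{gll}. The Laplacians that we use, inclusion-exclusion over subspaces, and the fact that a map of low rank has few direct-sum decompositions are all in \cite[Sections 3 and 5]{ekl}. Isolating degrees with a polynomial in an averaging operator, as in Section \ref{sec:trunc}, is a standard device; compare \cite[Section 7]{ekl} and \cite[Lemma 2.7 and Corollary 2.8]{fi}. The main new point is to run the induction on \eqref{eq:intro}.

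Evra, Kindler and Lifshitz \cite{evra} extended Theorem \ref{thm:main} to higher moments, starting from the results of \cite{ekl}. These inequalities and the expansion theorem have recently been applied in extremal combinatorics \cite{kls}, to Boolean functions on Grassmann graphs \cite{fi}, and in hardness of approximation \cite{fmw}. The theorem of \cite{kms} is also an external input to the announced proof of the Unique Games conjecture \cite{ugc}. We are not aware of an earlier proof of Theorem \ref{thm:main} other than the one in \cite{ekl}.

\section{Warm up: functions of degree one on $\F_p^n$}\label{sec:warm}

This section is only motivation. The characters $\chi_\gamma$ of $\F_p^n$ are indexed by vectors $\gamma$, and the degree of $\chi_\gamma$ is the size of the support of $\gamma$. The Laplacian $L_i$ is the orthogonal projection onto the span of the $\chi_\gamma$ with $\gamma_i\ne0$. Let $f$ and $h$ have degrees at most $1$ and $2$ respectively. Let $g$ be any function whose 2-norm is at most $\sqrt\delta$ whenever at most one coordinate is fixed.

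Multiply out the Fourier expansions of $f$ and $h$, and let $f\diamond h$ collect the products of characters with disjoint supports. Then
\[
fh=f\diamond h+\sum_i L_if\cdot L_ih .
\]
A given character arises at most four times in $f\diamond h$, so Cauchy--Schwarz gives $\|f\diamond h\|_2\le2\|f\|_2\|h\|_2$. For the other terms, note that $L_if$ becomes constant once $x_i$ is fixed. Applying Cauchy--Schwarz first in the remaining coordinates and then in $x_i$, we get
\[
|\E[g\cdot L_if\cdot L_ih]|\le\sqrt\delta\,\|L_if\|_2\|L_ih\|_2 .
\]
Since $\sum_i\|L_if\|_2^2\le\|f\|_2^2$ and $\sum_i\|L_ih\|_2^2\le2\|h\|_2^2$, it follows that $|\E[fgh]|\le4\sqrt\delta\,\|f\|_2\|h\|_2$. If $f$ itself satisfies the hypothesis on $g$, then the choice $g=f$, $h=\bar f^2$ gives $\|f\|_4^4\le16\,\delta\|f\|_2^2$.

On $\cL(V,W)$ we argue in the same way. The characters are indexed by matrices, and the support of a matrix will consist of its column space and its row space.

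\section{Fourier analysis on $\cL(V,W)$}\label{sec:fourier}

\subsection{Characters and their supports}

Fix a nontrivial character $\psi$ of $(\F_q,+)$. The characters of $\cL(V,W)$ are the functions
\[
u_X(A)=\psi(\Tr(XA)),\qquad X\in\cL(W,V).
\]
They are orthonormal and satisfy $u_Xu_Y=u_{X+Y}$. We write $f=\sum_X\hat f(X)u_X$.

\begin{defn}
A \emph{pair} is a couple $P=(S,U)$ of subspaces $S\le V$ and $U\le W^*$. Its \emph{size} is $|P|=\dim S+\dim U$, and it is \emph{one-sided} if $S=0$ or $U=0$. Its two \emph{sides} are $(S,0)$ and $(0,U)$. Pairs are ordered and intersected componentwise, and $0$ denotes the pair $(0,0)$. The \emph{support} of $X\in\cL(W,V)$ is the pair
\[
\supp X=(\Image X,\ \Image X^*).
\]
\end{defn}

Recall that $\Image X^*$ is the annihilator of $\ker X$, and that both components of $\supp X$ have dimension $\rank X$.

\subsection{Restrictions}

For a pair $P=(S,U)$, let $U^\circ\le W$ be the common kernel of the functionals in $U$, and let $H_P=\cL(V/S,U^\circ)\subseteq\cL(V,W)$. For $T\in\cL(V,W)$, let $f_{P\to T}$ be the function $A\mapsto f(A+T)$ on $H_P$. Then
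\[
\|f\|_{(d)}=\max_{|P|\le d,\ T}\|f_{P\to T}\|_2 .
\]
This is a translation-invariant norm, and $\|f\|_2\le\|f\|_{(d)}$. For every $P$ we have $\E[f]=\E_T\,\E[f_{P\to T}]$.

Since $(U^\circ)^*=W^*/U$, the pairs for the space $H_P$ are the componentwise quotients $R/P$ with $R\ge P$. We have $|R/P|=|R|-|P|$ and $(f_{P\to T})_{R/P\to T'}=f_{R\to T+T'}$ for $T'\in H_P$. Hence
\begin{equation}\label{eq:nested}
\|f_{P\to T}\|_{(d-|P|)}\le\|f\|_{(d)}\qquad\text{whenever }|P|\le d .
\end{equation}

Let $\pi:V\to V/S$ be the quotient map, let $\iota:U^\circ\to W$ be the inclusion, and put $X_P=\pi X\iota$. As $\Tr(X\iota A\pi)=\Tr(\pi X\iota A)$ for $A\in\cL(V/S,U^\circ)$, characters restrict according to the rule
\begin{equation}\label{eq:char}
(u_X)_{P\to T}=u_X(T)\,u_{X_P}.
\end{equation}
Composing a map $Y$ with $\pi$ lowers its rank by $\dim(S\cap\Image Y)$. Dually, composing it with $\iota$ lowers its rank by $\dim(U\cap\Image Y^*)$. Therefore
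\begin{equation}\label{eq:rank}
\rank X-|P|\le\rank X_P\le\rank X,
\end{equation}
and for a one-sided pair $Q$,
\begin{equation}\label{eq:drop}
\rank X_Q=\rank X-|Q|\quad\Longleftrightarrow\quad Q\le\supp X .
\end{equation}

\subsection{Degree}

A $d$-junta is the same thing as a function that is invariant under translation by some $H_P$ with $|P|\le d$. Its Fourier expansion involves only maps $X$ with $X_P=0$, and these have rank at most $d$ by \eqref{eq:rank}. Conversely, $u_X$ is invariant under $H_{(\Image X,0)}$. So the functions of degree at most $d$ are spanned by the $u_X$ with $\rank X\le d$, and
\[
f^{\le d}=\sum_{\rank X\le d}\hat f(X)u_X .
\]
By \eqref{eq:char} and \eqref{eq:rank}, restriction does not increase the degree.

\subsection{Laplacians and inclusion-exclusion}

The \emph{Laplacian} of a pair $P$ is the orthogonal projection
\[
L_Pf=\sum_{X:\ \supp X\ge P}\hat f(X)u_X .
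\]
In particular, $L_0f=f$. If $P=(S,U)$ with $\dim S=i$ and $\dim U=j$, put $\mu(P)=(-1)^{i+j}q^{\binom i2+\binom j2}$. The $q$-binomial theorem (see \cite[Chapter 1]{stanley}) states that
\begin{equation}\label{eq:qbinom}
\sum_{S\le\F_q^n}q^{\binom{\dim S}{2}}t^{\dim S}=\prod_{i=0}^{n-1}(1+q^it).
\end{equation}
Taking $t=-1$ in each component gives the inclusion-exclusion formula
\begin{equation}\label{eq:mobius}
\sum_{P\le R}\mu(P)=1_{\{R=0\}}\qquad\text{for every pair }R .
\end{equation}
A small positive value of $t$ gives the following bound.

\begin{lem}\label{lem:sum}
If $f$ has degree at most $m$ and $K=5q^m$, then
\[
\sum_{P\ne0}|\mu(P)|\,K^{-|P|}\,\|L_Pf\|_2^2\le\tfrac12\|f\|_2^2 .
\]
\end{lem}

\begin{proof}
Expand the left-hand side by Parseval. By \eqref{eq:qbinom}, if $\rank X\le m$ then the coefficient of $|\hat f(X)|^2$ is
\[
\sum_{0\ne P\le\supp X}|\mu(P)|K^{-|P|}=\prod_{i=0}^{\rank X-1}\Big(1+\frac{q^i}{K}\Big)^2-1\le e^{2/5}-1<\frac12 .\qedhere
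\]
\end{proof}

\section{The trilinear inequality}\label{sec:tri}

We now prove \eqref{eq:intro}.

\begin{thm}\label{thm:tri}
Let $0\le d\le m$, and let $f,g,h:\cL(V,W)\to\C$, where $f$ has degree at most $d$ and $h$ has degree at most $m$. Then
\[
|\E[fgh]|\le(5q^m)^{2d}\,\|f\|_2\,\|g\|_{(d)}\,\|h\|_2 .
\]
\end{thm}

As in the warm-up, we separate out the part of $fh$ that comes from disjoint supports, namely
\[
f\diamond h=\sum_{Y,Z:\ \supp Y\cap\supp Z=0}\hat f(Y)\hat h(Z)\,u_{Y+Z}.
\]
Applying \eqref{eq:mobius} with $R=\supp Y\cap\supp Z$ gives $f\diamond h=\sum_P\mu(P)\,L_Pf\cdot L_Ph$. Equivalently,
\begin{equation}\label{eq:product}
fh=f\diamond h-\sum_{P\ne0}\mu(P)\,L_Pf\cdot L_Ph .
\end{equation}
We bound the first term by counting, and the others by induction.

\subsection{Upper bounding the disjoint terms}

\begin{lem}\label{lem:disjoint}
For $f$ and $h$ as in Theorem \ref{thm:tri}, we have $\|f\diamond h\|_2\le q^{2dm}\|f\|_2\|h\|_2$.
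\end{lem}

\begin{proof}
Suppose that $X=Y+Z$, where $\rank Y\le d$, $\rank Z\le m$ and $\supp Y\cap\supp Z=0$. Since $\Image Y^*\cap\Image Z^*=0$, we have $\ker Y+\ker Z=W$, and so
\[
\Image Y=Y(\ker Z)=X(\ker Z)\subseteq\Image X .
\]
The same argument for the dual maps gives $\Image Y^*\subseteq\Image X^*$. Thus $Y$ is a sum of $d$ maps of the form $w\mapsto\varphi(w)v$ with $v\in\Image X$ and $\varphi\in\Image X^*$. As $\rank X\le2m$, each $X$ has at most $q^{4dm}$ such decompositions $(Y,Z)$. By Parseval and Cauchy--Schwarz,
\[
\|f\diamond h\|_2^2\le q^{4dm}\sum_{Y,Z}|\hat f(Y)|^2|\hat h(Z)|^2=q^{4dm}\|f\|_2^2\|h\|_2^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:tri}}

\begin{proof}
Fix $m$ and put $K=5q^m$. We use induction on $d$, for all $V$ and $W$ at once. If $d=0$ then $f$ is constant, and the claim is the Cauchy--Schwarz inequality. Let $d\ge1$. By Lemma \ref{lem:disjoint},
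\begin{equation}\label{eq:first}
|\E[g\cdot(f\diamond h)]|\le\|g\|_2\,\|f\diamond h\|_2\le\tfrac12K^{2d}\,\|f\|_2\,\|g\|_{(d)}\,\|h\|_2 .
\end{equation}

Now let $P\ne0$ be a pair with $L_Pf\ne0$. Let $Q$ be the larger of its two sides (either one, in case of a tie), and let $k=|Q|$. Then $1\le k\le d$ and $|P|\le2k$. Every $X$ that appears in $L_Pf$ has $Q\le\supp X$, so by \eqref{eq:char} and \eqref{eq:drop}, $(L_Pf)_{Q\to T}$ has degree at most $d-k$ for every $T$. Also, $(L_Ph)_{Q\to T}$ has degree at most $m$. The induction hypothesis, followed by \eqref{eq:nested} and Cauchy--Schwarz in $T$, gives
\begin{align*}
|\E[g\cdot L_Pf\cdot L_Ph]|
&\le\E_T\Big[K^{2(d-k)}\,\|(L_Pf)_{Q\to T}\|_2\,\|g_{Q\to T}\|_{(d-k)}\,\|(L_Ph)_{Q\to T}\|_2\Big]\\
&\le K^{2d-|P|}\,\|L_Pf\|_2\,\|g\|_{(d)}\,\|L_Ph\|_2 .
\end{align*}
Multiply by $|\mu(P)|$ and sum over $P$. By Cauchy--Schwarz, and Lemma \ref{lem:sum} applied to both $f$ and $h$,
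\begin{equation}\label{eq:second}
\sum_{P\ne0}|\mu(P)|\,|\E[g\cdot L_Pf\cdot L_Ph]|\le\tfrac12K^{2d}\,\|f\|_2\,\|g\|_{(d)}\,\|h\|_2 .
\end{equation}
In view of \eqref{eq:product}, adding \eqref{eq:first} and \eqref{eq:second} completes the induction.
\end{proof}

\section{Proof of the Bonami-type lemma}\label{sec:trunc}

\subsection{Globalness of the truncation}

The hypothesis of Theorem \ref{thm:main} concerns $f$, whereas we shall apply Theorem \ref{thm:tri} to $f^{\le d}$. We pass from one to the other using the noise operator
\[
Nf(A)=\E_{w\in W,\ \varphi\in V^*}\,f(A+w\otimes\varphi),
\]
where $w\otimes\varphi$ is the map $v\mapsto\varphi(v)w$. We have $u_X(w\otimes\varphi)=\psi(\varphi(Xw))$, and the mean of this over $\varphi$ is $1_{\{Xw=0\}}$. Hence
\begin{equation}\label{eq:eigen}
Nu_X=q^{-\rank X}u_X .
\end{equation}

\begin{lem}\label{lem:trunc}
For every $d\ge1$ and every $f:\cL(V,W)\to\C$, we have $\|f^{\le d}\|_{(d)}\le(5q^d)^{2d}\|f\|_{(d)}$.
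\end{lem}

\begin{proof}
Consider the operator
\[
M=\sum_{k=0}^{d}\ \prod_{\substack{0\le j\le2d\\ j\ne k}}\frac{N-q^{-j}}{q^{-k}-q^{-j}} .
\]
By \eqref{eq:eigen}, it fixes $u_X$ if $\rank X\le d$, and annihilates $u_X$ if $d<\rank X\le2d$. So $Mf=f^{\le d}+f'$, where $f'$ involves only ranks greater than $2d$. Let $|P|\le d$. By \eqref{eq:char} and \eqref{eq:rank}, $(f^{\le d})_{P\to T}$ involves only ranks at most $d$, and $f'_{P\to T}$ only ranks greater than $d$. These two functions are therefore orthogonal, and it follows that $\|f^{\le d}\|_{(d)}\le\|Mf\|_{(d)}$.

The operator $N$ is an average of translations, so it does not increase $\|\cdot\|_{(d)}$. Since $|q^{-k}-q^{-j}|\ge q^{-k}/2$, each factor in the $k$th product increases this norm by a factor of at most $4q^k$. Hence
\[
\|Mf\|_{(d)}\le\sum_{k=0}^d(4q^k)^{2d}\|f\|_{(d)}\le\tfrac43(4q^d)^{2d}\|f\|_{(d)}\le(5q^d)^{2d}\|f\|_{(d)} .\qedhere
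\]
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F=f^{\le d}$; we may assume that $F\ne0$. The function $\bar F^2$ has degree at most $2d$, so Theorem \ref{thm:tri} with $m=2d$ gives
\[
\|F\|_4^4=\E[F\cdot F\cdot\bar F^2]\le(5q^{2d})^{2d}\,\|F\|_2\,\|F\|_{(d)}\,\|F\|_4^2 .
\]
Divide by $\|F\|_4^2$, square, and apply Lemma \ref{lem:trunc}. This yields
\[
\|F\|_4^4\le(5q^{2d})^{4d}(5q^d)^{4d}\,\delta\,\|F\|_2^2=5^{8d}q^{12d^2}\,\delta\,\|F\|_2^2 .
\]
The second inequality of the theorem holds because $5^8<2^{19}$.
\end{proof}

\section{Applications to small-set expansion}

The function $g$ in Theorem \ref{thm:tri} need not have low degree, so we may take it to be the indicator of a set. This gives a level-$d$ inequality directly, without Lemma \ref{lem:trunc} or Theorem \ref{thm:main}.

\begin{cor}[Level-$d$ inequality]\label{cor:level}
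If $g:\cL(V,W)\to\{0,1\}$ is $(d,\delta)$-restriction global, then
\[
\|g^{\le d}\|_2^2\le(5q^d)^{2d}\sqrt\delta\ \E[g].
\]
\end{cor}

\begin{proof}
Let $f=g^{\le d}$. By Cauchy--Schwarz and Theorem \ref{thm:tri} with $m=d$,
\[
\|f\|_2^4=|\E[g\bar f]|^2\le\E[g]\cdot\E[fg\bar f]\le\E[g]\cdot(5q^d)^{2d}\sqrt\delta\,\|f\|_2^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sse}]
Let $g=1_{\cF}$. Conditioned on being nonzero, the random map $w\otimes\varphi$ is uniform among the maps of rank one. When it is zero, adding it to $A$ does not take us out of $\cF$. Together with \eqref{eq:eigen} and Corollary \ref{cor:level}, this gives
\[
\Pr[A+B\in\cF]\le\frac{\E[g\cdot Ng]}{\E[g]}\le\frac{\|g^{\le r}\|_2^2}{\E[g]}+q^{-r-1}\le(5q^r)^{2r}q^{-9r^2}+q^{-r-1}.
\]
Since $(5q^r)^{2r}<q^{7r^2}$, the right-hand side is less than $2q^{-r-1}\le q^{-r}$.
\end{proof}

\appendix

\section{The inequality in terms of generalised influences}

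Nothing above depends on this appendix. For a pair $P$ and $T\in\cL(V,W)$, define
\[
D_{P,T}f=\sum_{X:\ \rank X_P=\rank X-|P|}\hat f(X)\,u_X(T)\,u_{X_P},
\qquad
\cI(f)=\sum_P\E_T\|D_{P,T}f\|_2^4 .
\]
For $P=(S,U)$, the discussion before \eqref{eq:rank} shows that the condition on $X$ holds exactly when $S\subseteq\Image X$ and $X^{-1}(S)\subseteq U^\circ$. So $D_{P,T}$ is the derivative $D_{S,U^\circ,T}$ of \cite{ekl}, and the numbers $\|D_{P,T}f\|_2^2$ are the generalised influences of $f$. If $f$ has degree at most $d$, they vanish for $|P|>d$. The following is \cite[Theorem 4.1]{ekl}, which is proved there with the constant $q^{100d^2}$.

\begin{thm}\label{thm:inf}
If $f:\cL(V,W)\to\C$ has degree at most $d$, then $\|f\|_4^4\le q^{22d^2}\cI(f)$.
\end{thm}

Here we keep the first stage of the argument in \cite{ekl}. The next lemma is a form of their degree-reduction lemma, and its proof condenses theirs, with a trace inequality in place of Lemma \ref{lem:bonami}.

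\begin{lem}\label{lem:reduce}
If $f$ has degree at most $d$ and $K=5q^{2d}$, then
\[
\|f\|_4^4\le2q^{6d^2}\|f\|_2^4+\sum_{P\ne0}|\mu(P)|\,K^{|P|}\,\|L_Pf\|_4^4 .
\]
\end{lem}

\begin{proof}
Assume that $f\neq0$, and put $f_1=f_2=f$ and $f_3=\bar f^2$. Indices are taken modulo 3. By \eqref{eq:mobius},
\[
\Lambda:=\sum_P\mu(P)\,\E[L_Pf_1\cdot L_Pf_2\cdot L_Pf_3]=\sum\hat f_1(X_1)\hat f_2(X_2)\hat f_3(X_3),
\]
where the last sum is over the triples with $X_1+X_2+X_3=0$ and $\bigcap_i\supp X_i=0$.

The kernels of such a triple span $W$, so we can write $\mathrm{id}_W=\sigma_1+\sigma_2+\sigma_3$ with $X_i\sigma_i=0$. Put $Y_i=X_i\sigma_{i+1}=-X_{i-1}\sigma_{i+1}$. Then $X_i=Y_i-Y_{i+1}$ and $\Image Y_i\subseteq\Image X_{i-1}\cap\Image X_i$. If $X_iw=0$, then $Y_iw=Y_{i+1}w$ lies in the images of all three maps $X_j$, and so is zero. Hence $\supp Y_i\le\supp X_i$.

Let $M_i$ be the matrix indexed by $\cL(W,V)$ whose $(Y,Y')$ entry is $|\hat f_i(Y-Y')|$ if $\supp Y\le\supp(Y-Y')$, and zero otherwise. The previous paragraph shows that $|\Lambda|\le\Tr(M_1M_2M_3)$. This trace is at most the product of the three Hilbert--Schmidt norms, and $\|M_i\|_{\mathrm{HS}}^2=\sum_Xq^{(\rank X)^2}|\hat f_i(X)|^2$. Thus $|\Lambda|\le q^{3d^2}\|f\|_2^2\|f_3\|_2$.

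The term $P=0$ of $\Lambda$ is $\|f\|_4^4$. So, by Cauchy--Schwarz and Lemma \ref{lem:sum} applied to $f_3$,
\begin{align*}
\|f\|_4^4&\le|\Lambda|+\sum_{P\ne0}|\mu(P)|\,\|L_Pf\|_4^2\,\|L_Pf_3\|_2\\
&\le\bigg(q^{3d^2}\|f\|_2^2+\Big(\frac12\sum_{P\ne0}|\mu(P)|K^{|P|}\|L_Pf\|_4^4\Big)^{1/2}\bigg)\|f_3\|_2 .
\end{align*}
Divide by $\|f_3\|_2=\|f\|_4^2$, square, and use $(a+b)^2\le2a^2+2b^2$.
\end{proof}

We replace the second stage of \cite{ekl} by a square-function estimate, which lets us discard the smaller side of $P$. Say that $f$ has \emph{pure degree $d$} if its Fourier expansion involves only maps of rank $d$.

\begin{lem}\label{lem:square}
If $f$ has pure degree $d$ and $j\ge0$, then $\sum_{\dim S=j}\|L_{(S,0)}f\|_4^4\le q^{4dj}\|f\|_4^4$. The same holds for the pairs $(0,U)$ with $\dim U=j$.
\end{lem}

\begin{proof}
For $\Phi=(\varphi_1,\dots,\varphi_j)\in(V^*)^j$, let $E_\Phi f(A)=\E_{w_1,\dots,w_j\in W}f(A+\sum_iw_i\otimes\varphi_i)$. The operator $E_\Phi$ is a contraction on $L^4$. It fixes $u_X$ if every $\varphi_i$ vanishes on $\Image X$, and annihilates $u_X$ otherwise. Consequently, for $v_1,\dots,v_j\in V$,
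\[
\E_\Phi\Big[\psi\Big(\sum_i\varphi_i(v_i)\Big)E_\Phi f(A)\Big]=q^{-dj}\,L_{(\Span(v_1,\dots,v_j),0)}f(A).
\]
Parseval's identity in the variable $\Phi$ now gives $\sum_{\dim S=j}|L_{(S,0)}f(A)|^2\le q^{2dj}\,\E_\Phi|E_\Phi f(A)|^2$. Squaring, we obtain $\sum_{\dim S=j}|L_{(S,0)}f(A)|^4\le q^{4dj}\,\E_\Phi|E_\Phi f(A)|^4$, and it remains to average over $A$. The second assertion follows by passing to dual maps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inf}]
We first show by induction on $d$ that $\|f\|_4^4\le q^{19d^2}\cI(f)$ when $f$ has pure degree $d$. The term $P=0$ shows that $\|f\|_2^4\le\cI(f)$, which settles the case $d=0$. Let $d\ge1$, and let $\mathcal Q_k$ be the set of one-sided pairs of size $k$.

For each nonzero term of the sum in Lemma \ref{lem:reduce}, write $L_P=L_{Q'}L_Q$, where $Q$ and $Q'$ are the sides of $P$ and $|Q'|\le|Q|=k\le d$. We have $|\mu(P)|\le q^{dk}$ and $K^{|P|}\le q^{10dk}$. For fixed $Q$, Lemma \ref{lem:square} applied to $L_Qf$ shows that summing over $Q'$ costs a factor of at most $\sum_{j\le k}q^{4dj}\le q^{5dk}$. Hence
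\begin{equation}\label{eq:onesided}
\|f\|_4^4\le2q^{6d^2}\cI(f)+\sum_{k=1}^dq^{16dk}\sum_{Q\in\mathcal Q_k}\|L_Qf\|_4^4 .
\end{equation}

For $Q\in\mathcal Q_k$, \eqref{eq:drop} gives $(L_Qf)_{Q\to T}=D_{Q,T}f$, and this function has pure degree $d-k$. If $R\ge Q$, then by \eqref{eq:rank} the rank falls by $|R|$ from $X$ to $X_R$ exactly when it falls by $|Q|$ from $X$ to $X_Q$ and by $|R/Q|$ from $X_Q$ to $X_R$. Thus $D_{R/Q,T'}D_{Q,T}=D_{R,T+T'}$. A pair $R$ of size at most $d$ contains at most $q^{dk}$ pairs of size $k$. So the induction hypothesis gives
\[
\sum_{Q\in\mathcal Q_k}\|L_Qf\|_4^4=\sum_{Q\in\mathcal Q_k}\E_T\|D_{Q,T}f\|_4^4
\le q^{19(d-k)^2}\sum_{Q\in\mathcal Q_k}\sum_{R\ge Q}\E_T\|D_{R,T}f\|_2^4\le q^{19(d-k)^2+dk}\,\cI(f).
\]
Substituting this into \eqref{eq:onesided} and using $(d-k)^2\le d^2-dk$, we get
\[
\|f\|_4^4\le\Big(2q^{6d^2}+q^{19d^2}\sum_{k\ge1}q^{-2dk}\Big)\cI(f)\le q^{19d^2}\cI(f).
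\]

Finally, let $f=\sum_{i=0}^df^{=i}$, where $f^{=i}$ has pure degree $i$. For fixed $P$ and $T$, the functions $D_{P,T}f^{=i}$ involve distinct ranks, so they are orthogonal. It follows that $\sum_i\cI(f^{=i})\le\cI(f)$, and therefore
\[
\|f\|_4^4\le(d+1)^3\sum_{i=0}^d\|f^{=i}\|_4^4\le q^{22d^2}\cI(f).\qedhere
\]
\end{proof}

\end{document}
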